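\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sig}{sig}
\numberwithin{equation}{section}

\begin{document}

\title{The bases of number systems in orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be an order in a number field. If $\alpha\in\OO$ is the basis of a number system $(\alpha,\DD)$ with finiteness property, then all conjugates of $\alpha$ lie outside the closed unit disk and $\alpha-1$ is not a unit. We prove that, apart from finitely many $\alpha\in\OO$, these two conditions are also sufficient for the existence of such a digit set $\DD$. This extends theorems of Steidl and K\'atai on imaginary quadratic fields to all number fields. It follows from a result which is uniform in the field and allows conjugates arbitrarily close to the unit circle. A family of quartic examples shows that exceptions do occur.
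\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to finitely many exceptions, the elements of an order that can serve as the basis of a number system. Let $\OO$ be an order in a number field, let $0\ne\alpha\in\OO$, and let $\DD\subset\OO$ be a complete residue system modulo $\alpha$ with $0\in\DD$. The \emph{number system} $(\alpha,\DD)$ has the \emph{finiteness property} if every element of $\OO$ is a finite sum
\[
d_0+d_1\alpha+\cdots+d_k\alpha^k\qquad(d_0,\ldots,d_k\in\DD).
\]
We call $\alpha$ \emph{admissible} if this holds for at least one choice of $\DD$.

Much of the theory concerns digit sets of a prescribed shape. Kov\'acs~\cite{Kovacs} and Kov\'acs and Peth\H{o}~\cite{KP} related canonical digit sets to power integral bases. Peth\H{o} and Thuswaldner~\cite{PT} introduced digit sets defined by a fundamental domain. They showed that, for suitable domains, all but finitely many generators of power integral bases give the finiteness property. Their work was carried over to general orders in~\cite{EGPT}. These results lead to the question which elements of an order, generators or not, are admissible at all.

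Two necessary conditions are classical: $\alpha$ has to be \emph{expanding}, {\it i.e.}, all its conjugates have modulus greater than $1$, and $\alpha-1$ must not be a unit. Steidl~\cite{Steidl} proved that they are sufficient in $\Z[i]$, and K\'atai~\cite{Katai94} did so for the integers of every imaginary quadratic field. Partial results for real quadratic fields are due to Farkas~\cite{Farkas}. In an arbitrary field K\'atai~\cite{Katai99} proved admissibility when all conjugates exceed a constant depending on the field. Germ\'an and Kov\'acs~\cite{GK} showed that this constant can be taken to be $2$. For the related problem of redundant digit sets we refer to Akiyama, Thuswaldner, and Za\"imi~\cite{ATZ}.

We prove that in every order the two necessary conditions are sufficient for all but finitely many $\alpha$ (Theorem~\ref{thm:orders}). This is deduced from Theorem~\ref{thm:main}, which holds in all lattices and whose constant depends only on the rank. It says in particular that an expanding algebraic integer of degree $n$ is admissible as soon as $|N(\alpha-1)|\ge C(n)$, and it also covers every smaller value $|N(\alpha-1)|\ge2$ under a condition at the other roots of unity. Proposition~\ref{prop:quartic} shows that some condition of this kind is needed.

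The difficulty comes from conjugates close to the unit circle. They can make the number of candidates for periodic points a high power of the number of digits, so that cycles cannot be removed one at a time. We use large digits instead. Their effect on the residues of all later states is prescribed approximately by means of a character (Section~\ref{sec:traj}). In this way one digit can pass a signal to the next. We use the signals to carry out a procedure of bounded length, which first tests whether the state is small and then moves it into a set of bounded cardinality. From there a table of special digits leads to $0$ (Section~\ref{sec:crit}). In Sections~\ref{sec:large} and~\ref{sec:bounded} we arrange that no nonzero cycle can avoid this procedure.

The auxiliary polynomial in Lemma~\ref{lem:h} comes from the pigeonhole argument familiar from the work of Thue and Pisot. The requirement that a procedure should recover from an arbitrary initial state is Dijkstra's self-stabilization~\cite{Dijkstra}, and the rules in Section~\ref{sec:bounded} are modelled on the relay oscillators of control theory.

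\section{Number systems in lattices}\label{sec:lattices}

Let $\Lambda$ be a free $\Z$-module of rank $n$ and let $\varphi$ be an expanding endomorphism of $\Lambda$. Digit sets, the finiteness property, and admissibility are defined as above, with $\varphi$ in place of $\alpha$. The \emph{backward division mapping} sends $x$ to $\varphi^{-1}(x-d)$, where $d$ is the digit congruent to $x$ modulo $\varphi\Lambda$. All its orbits are bounded. By a \emph{cycle} we mean a periodic orbit $(x_t)_{t\in\Z}$ other than $0$. We call $x_t$ its \emph{states} and write $d_t$ for its digits. The finiteness property holds if and only if there is no cycle.

We write $\Phi_l$ for the $l$-th cyclotomic polynomial.

\begin{theorem}\label{thm:main}
For each $n$ there is a constant $C=C(n)$ with the following property. Let $\varphi$ be an expanding endomorphism of a lattice of rank $n$ with irreducible characteristic polynomial $p$. Suppose that
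\begin{itemize}
\item[(i)] $|p(1)|\ge C$, or
\item[(ii)] $|p(1)|\ge2$ and $|\Res(p,\Phi_l)|\ge C$ for $2\le l\le C$.
\end{itemize}
Then $\varphi$ is admissible.
\end{theorem}

We may assume that $C(n)$ increases with $n$.

\begin{cor}\label{cor:reducible}
An expanding endomorphism of a lattice of rank $n$ is admissible if each irreducible factor of its characteristic polynomial satisfies {\rm(i)} or {\rm(ii)}.
\end{cor}

\begin{proof}
Let $\Lambda_1$ be a primitive invariant sublattice with irreducible characteristic polynomial. By induction there are digit sets $\DD_1$ and $\DD_2$ with finiteness property for $\Lambda_1$ and $\Lambda/\Lambda_1$. Lift $\DD_2$ to $\Lambda$, lifting $0$ to $0$, and use $\DD_1+\DD_2$. Every orbit enters $\Lambda_1$ and then reaches $0$.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies the paper up to the end of Section~\ref{sec:bounded}. Identify $\varphi$ with multiplication by a root $\alpha$ of $p$ on a lattice $\Lambda\subset\K=\Q(\alpha)$, and put $q=|p(0)|$. If the theorem is false, there is a sequence of inadmissible pairs $(\Lambda,\alpha)$ of rank $n$ of one of the following two kinds.
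\begin{description}
\item[\it Case I] $|p(1)|\to\infty$.
\item[\it Case II] $|p(1)|\ge2$ is constant, and $|\Res(p,\Phi_l)|\to\infty$ for each $l\ge2$.
\end{description}
As $|p(\pm1)|\le2^nq$, we have $q\to\infty$. We shall show that the late terms of a subsequence are admissible. The index of the sequence is suppressed, the symbols $O$ and $o$ refer to the limit along it, and $q$ is always assumed to be large enough. For a symmetric convex set $B$, the notation $O(B)$ means a bounded multiple of $B$.

\subsection*{Boxes}
Let $\Lambda^\vee$ be the dual of $\Lambda$ for the trace form. Multiplying $\Lambda$ by a nonzero element of $\Lambda^\vee$ of least absolute norm, we may assume that
\begin{equation}\label{eq:dual}
1\in\Lambda^\vee,\qquad |N(\xi)|\ge1\quad(0\ne\xi\in\Lambda^\vee).
\end{equation}
Then $\Z[\alpha]\subset\Lambda^\vee$ and $\Lambda\subset p'(\alpha)^{-1}\Z[\alpha]$. Denote the $n$ conjugates of $y\in\K\otimes\R$ by $y_v$. We have $1<|\alpha_v|\le q$, and $|\alpha_v|^2-1$ is a nonzero algebraic integer of degree at most $n^2$. Hence there is an integer $\nu=\nu(n)\ge1$ with
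\begin{equation}\label{eq:liouville}
|N(x)|\ge q^{-\nu}\quad(0\ne x\in\Lambda),\qquad |\alpha_v|\ge1+q^{-\nu}.
\end{equation}

Mahler's theorem \cite[Chapter VIII]{Cassels} states that the successive minima of a lattice of rank $d$ and of its dual, taken for dual norms, satisfy $\lambda_i\lambda^*_{d+1-i}\le d!$. Together with \eqref{eq:dual} it shows that, for $0\ne\beta\in\K$ and a suitable constant $C_n$,
\begin{equation}\label{eq:cover}
\text{each translate of }\{|y_v|\le R_v\}\text{ meets }\beta\Lambda\text{ if }\textstyle\prod_vR_v\ge C_n|N(\beta)|.
\end{equation}
Here $R_v=R_{\bar v}$.

We fix the following constants, which depend only on $n$. Put
\[
\gamma=1/(8n^2),\qquad a_j=(j+2)(\nu+1)\quad(0\le j\le3),\qquad m=8n^2(a_3+3).
\]
Let $M$ be the least common multiple of the orders of all roots of unity of degree at most $m$, and set
\begin{gather*}
f_0=na_3+m+M+3,\qquad J_0=nf_0+\nu+1,\\
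f_1=f_0+2J_0,\qquad J_1=nf_1+\nu+1,\qquad J_2=(f_1+3)/\gamma,\\
\ell=M+J_2+2J_0+J_1+1,\qquad b=1/(100\ell),\qquad\delta=b/(100M).
\end{gather*}
Call $v$ \emph{slow} if $|\alpha_v|\le q^\gamma$ and \emph{fast} otherwise. At least one $v$ is fast. Define
\[
B(a,f)=\{y\;:\;|y_v|\le q^{-a}\text{ for slow }v,\ |y_v|\le q^f\text{ for fast }v\}.
\]
By \eqref{eq:cover}, each translate of $B(a_3,f_0)$ meets every class of $\Lambda$ modulo $\alpha(\alpha^M-1)$, and $B(a_3,f_1)$ meets every class modulo $\alpha^{2J_0}(\alpha^M-1)$. Note that $\alpha$ and $\alpha^M-1$ are coprime.

\subsection*{Trajectories}
Let $G$ be a positive integer, to be chosen in Lemma~\ref{lem:chi}. We define a character $\chi:\K\otimes\R\to\T$ which vanishes on $\alpha\Lambda$, and an integer $\mu$, by
\[
\begin{array}{llll}
\text{Case I:}&\T=\R/\Z,&\chi(y)=G\Tr(y/\alpha),&\mu=M,\\[1mm]
\text{Case II:}&\T=(\R/\Z)^2,&\chi(y)=(\Tr(y/\alpha),G\Tr(y/\alpha)),&\mu=1.
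\end{array}
\]
In Case II the entries of all sequences below are pairs, measured in the maximum norm.

The \emph{trajectory} of $x\in\Lambda$ is the sequence $u(x)=(\chi(\alpha^{-j}x))_{j\ge0}$. We identify sequences with power series in $X$, so that $u(\alpha x)=Xu(x)$. Let $\sigma_k(x)\in\T^k$ be the vector of the sums of $u(x)$ over the residue classes of indices modulo $k$. In the first coordinate of $\T$, and up to the factor $G$ in Case I, its entries are
\[
\Tr\big(\alpha^{k-1-\rho}x/(\alpha^k-1)\big)\qquad(0\le\rho<k).
\]
Thus $\sigma_k$ vanishes on $(\alpha^k-1)\Lambda$, and $\Theta_k=\sigma_k(\Lambda)$ is a finite group which is invariant under cyclic shifts. Write $\one=(1,\ldots,1)$.

\begin{lemma}\label{lem:chi}
After passing to a subsequence we can choose $G$ so that the following holds.

In Case I, $G$ is constant, $\Theta_M$ converges in the Hausdorff metric to a subtorus $H$, and $\tau\one\in\Theta_M$ for some $\tau>0$ with $\tau=o(1)$.

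In Case II, $q^{1/2n}\le G\le2q^{1/2n}$ and $\Theta_1=(\tau\Z/\Z)\times\{0\}$, where $1/\tau\ge2$ is a constant integer. Each element of $\T^M$ whose sum of entries lies in $\Theta_1$ is within $o(1)$ of an element of $\Theta_M$ with the same sum.
\end{lemma}

\begin{proof}
In Case I start with $G=1$ and pass to a subsequence along which $\Theta_M$ converges to a closed subgroup. Then replace $G$ by the number of components of this subgroup. Let $1/\tau$ be the order of $G/(\alpha-1)$ modulo $\Lambda^\vee$. By \eqref{eq:dual}, $(G/\tau)^n\ge|p(1)|$, so $\tau\to0$. With $S=1+X+\cdots+X^{M-1}$ we have $\sigma_M(S(\alpha)x)=G\Tr(x/(\alpha-1))\one$, whence $\tau\one\in\Theta_M$.

In Case II let $1/\tau$ be the order of $1/(\alpha-1)$ modulo $\Lambda^\vee$. It divides $p(1)$ and exceeds $1$ by \eqref{eq:dual}, and we may assume that it is constant. If $p(1)\mid G$, then $\Theta_1$ is as stated.

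For $P\in\Z[X]$ with $\deg P<M$ put $\psi_P(x)=\Tr(P(\alpha)x/(\alpha^M-1))\in\R/\Z$. If $P\notin\Z S$, then $\Res(P,\Phi_l)\ne0$ for some divisor $l>1$ of $M$. Now $t\psi_P=0$ implies $t\Res(P,\Phi_l)/\Phi_l(\alpha)\in\Lambda^\vee$. By \eqref{eq:dual} the order of $\psi_P$ therefore tends to infinity. Consequently, if $P_1,P_2$ are fixed and not both in $\Z S$, then $\psi_{P_1}+G\psi_{P_2}=0$ holds only for a proportion $o(1)$ of the multiples $G$ of $p(1)$ in the given range. By a diagonal argument we choose $G$ so that each of these relations eventually fails. By duality, every Hausdorff limit of $\Theta_M$ then contains all vectors with sum $0$. An element of $\Theta_M$ close to such a vector has sum $0$ as well, since $\Theta_1$ is a fixed finite group. Translation by elements of $\Theta_M$ gives the last assertion.
\end{proof}

A \emph{lift} of $x\in\Lambda$ is a real sequence $U$ with $\sum(1+j)|U_j|<\infty$ which reduces to $u(x)$. Let $W(x)$ be the lift with entries in $[-\frac12,\frac12)$. The \emph{charge} $s(U)$ of a sequence is the vector of its sums over the classes of indices modulo $\mu$. The charges of lifts lie in the group $\widetilde\Theta$ of all real vectors which reduce to $\Theta_\mu$. Summing geometric series and using \eqref{eq:liouville} we get
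\begin{equation}\label{eq:tail}
\sum_{j\ge J_2}(1+j)\sup_e|W(e)_j|=o(1)\qquad\big(e\in\Lambda\cap O(B(a_0,f_1+1))\big).
\end{equation}

\section{Lattice points with prescribed trajectories}\label{sec:traj}

In this section we show that the charge is the only obstruction to prescribing a trajectory approximately.

\begin{lemma}\label{lem:h}
There is $h\in\Z[X]$ with $\deg h\le m$ and $h(0)\ne0$ having the following property. For each $\phi\in\T$ there is $g(\phi)\in\Lambda\cap B(a_3,f_0)$ whose trajectory differs from $\phi h(X)$ by $o(1)$ in each entry, uniformly in $\phi$.
\end{lemma}

\begin{proof}
There are at least $q^{(m+1)/4n}$ integer polynomials of degree at most $m$ with coefficients in $[0,q^{1/4n}]$. Their values at the slow conjugates fall into $O(q^{1/4+n\gamma m+n(a_3+2)})$ cells of diameter $q^{-a_3-2}$. By the choice of $m$, two of them share a cell. Let $h$ be their difference, divided by the largest possible power of $X$. Then $|h(\alpha_v)|\le q^{-a_3-2}$ for slow $v$.

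Choose $v_0$ with $|\alpha_{v_0}|\ge q^{1/n}$. Let $y$ be supported on $v_0$ and $\bar v_0$, with real entries in $[0,1]$, and such that $\chi(\alpha y)=\phi+O(q^{-1/2n})$. By \eqref{eq:cover} there is $x\in\Lambda$ with $x_v/\alpha_v=y_v+O(q^{-1/n})$ for all $v$. Then $|x_v|\le2q$, and $u(x)$ differs from $(\phi,0,0,\ldots)$ by $O(q^{-1/2n})$ in each entry. Take $g(\phi)=h(\alpha)x$.
\end{proof}

Put $h_1=(X^M-1)h$. Every root of unity among the zeros of $h_1$ has order dividing $M$.

\begin{lemma}\label{lem:poly}
For $\varepsilon>0$ there are an integer $A=A(n,\varepsilon)$ and numbers $\varepsilon_0,\ldots,\varepsilon_A\ge0$, depending on $h$ and of sum at most $\varepsilon$, with the following property. Each $P\in\R[X]$ whose coefficient sums over the classes modulo $M$ are integers can be written as
\[
P=h_1R+I+E,\qquad R\in\R[X],\quad I\in\Z[X],
\]
where $\deg E\le A$, $|E_j|\le\varepsilon_j$, and $\deg(h_1R)\le\max(A,\deg P)$.
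\end{lemma}

\begin{proof}
Subtracting an integer polynomial of degree less than $M$, we may assume that the sums vanish. Let $d=\deg h_1\ge2$. Give $\R[X]/(h_1)$ the quotient of the $\ell^1$-norm on the polynomials of degree at most $A$, and let $\Gamma$ be the image of the integer polynomials of that degree. This is a lattice. The dual space consists of the sequences $(k_j)_{j\ge0}$ satisfying the linear recurrence with characteristic polynomial $h_1$, with norm $\max_{j\le A}|k_j|$. The dual lattice is given by $k_0,\ldots,k_A\in\Z$.

Among the numbers $K=d\,(d!)^{i+1}/\varepsilon$, $0\le i\le d$, choose one such that no successive minimum of the dual lattice lies in $(K/d!,K]$. Take $A>(2K+1)^d+d$ for all possible $d$ and $K$. A dual lattice vector of norm at most $K$ then repeats a block of length $d$. As $h_1(0)\ne0$, it is purely periodic, and so it has period $M$. Thus it annihilates $P$.

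Suppose that the dual lattice vectors of norm at most $K$ span a space of dimension $e$. This space has a basis of lattice vectors of norm at most $K/d!$. By Mahler's theorem, $\Gamma$ contains $d-e$ independent vectors of norm less than $d!/K$. Their pairings with that basis are integers of modulus less than $1$. Hence they span the annihilator of that space, which contains $P$. Represent them by polynomials $E^{(i)}$ of degree at most $A$ and $\ell^1$-norm less than $d!/K$. Write $P\equiv\sum t_iE^{(i)}\pmod{h_1}$, and take $E=\sum\{t_i\}E^{(i)}$ and $\varepsilon_j=\sum_i|E^{(i)}_j|$.
\end{proof}

We now choose $\varepsilon>0$ sufficiently small in terms of $n$. Then we choose $\kappa>0$ sufficiently small in terms of $n$, $\varepsilon$ and, in Case I, $H$. Put
\[
L=\lceil\kappa^{-3/2}\rceil.
\]
These three numbers stay fixed as $q\to\infty$. A family $\mathcal E$ of sequences is called \emph{small} if
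\[
\sum_{j\ge0}(1+\kappa j)\sup_{E\in\mathcal E}|E_j|\le C'\varepsilon,
\]
where $C'$ depends only on $n$. We shall take only a bounded number of sums, unions, and shifts by one place of such families, and these operations preserve smallness.

\begin{proposition}\label{prop:realize}
Let $L'\in\{L,2L\}$. Consider a family of sequences $P$ with $s(P)\in\widetilde\Theta$ whose tails $\sum_{j\ge L'}P_jX^j$ form a small family. For each $P$ there is an element
\[
z=\sum_{j=0}^{L'}\alpha^jz^{(j)},\qquad z^{(j)}\in\Lambda\cap O(B(a_3,f_0)),
\]
which has a lift $P+E_P$. Here $s(E_P)=0$, and the $E_P$ form a small family.
\end{proposition}

\begin{proof}
Move the tail of $P$ to the $M$ places before $L'$, respecting the classes modulo $M$. This is a small change. In Case II change also the first $M$ entries by $o(1)$, keeping their sum, so that the class sums modulo $M$ reduce to an element of $\Theta_M$ (Lemma~\ref{lem:chi}). In both cases the class sums now reduce to $\sigma_M(w)$ for some $w\in\Lambda\cap B(a_3,f_0)$. Move the tail of $W(w)$ in the same way, and apply Lemma~\ref{lem:poly}, in each coordinate, to the difference of the two polynomials. With the resulting $R$ put
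\[
z=w+(\alpha^M-1)\sum_j\alpha^jg(R_j).
\]
We may assume that $\kappa A\le1$. Then Lemma~\ref{lem:h} and \eqref{eq:tail} show that $z$ has a lift $P+E_P$ with the $E_P$ forming a small family. Since $\sigma_M(z)=\sigma_M(w)$, the charge of $E_P$ is integral. Hence it is zero.
\end{proof}

\begin{lemma}\label{lem:fresh}
There is a set of elements of $\Lambda\cap O(B(a_3,f_0))$, pairwise incongruent modulo $\alpha$, whose cardinality tends to infinity and whose lifts $W(\cdot)$ have charge $0$ and form a small family.
\end{lemma}

\begin{proof}
Represent the $q$ classes modulo $\alpha$ in $(\alpha^M-1)\Lambda\cap B(a_3,f_0)$. For a positive proportion of the representatives the first $J_2$ entries of the trajectories agree to within $\varepsilon$. Subtract one of these representatives from the others and use \eqref{eq:tail}. The charges are integral and small, hence zero.
\end{proof}

For a sequence $U$ put $T_j=\sum_{i\ge0}U_{j+\mu i}$, and define the sequence $F(U)$ by $F(U)_j=U_j-\kappa T_j$. The operator $F$ commutes with the left shift, and
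\begin{equation}\label{eq:filter}
T_{j+\mu}=(1-\kappa)T_j-F(U)_j,\qquad (T_0,\ldots,T_{\mu-1})=s(U).
\end{equation}
For a small family we have $\sum_j\sup_E|F(E)_j|\le2C'\varepsilon$. We call $V$ a \emph{model sequence} if $F(V)_j=0$ for $j\ge2$ and if $F(V)_0$, $F(V)_1$, and $s(V)$ are bounded by $\kappa^{-2}$. By \eqref{eq:filter} these three data can be prescribed freely, and $V_j$ decays like $(1-\kappa)^{j/\mu}$. Since $\kappa L\ge\kappa^{-1/2}$, the tails beyond $L$ of all model sequences form a small family.

\section{A criterion for the finiteness property}\label{sec:crit}

\subsection*{Labelled digits}
Each of our digits $d$ will be equipped with a lift $U_d$ and a \emph{signal} $r_d$, which is a real number or a pair of real numbers. We call $\theta_d=U_{d,0}$ the \emph{position} and $s(U_d)$ the charge of $d$. Modulo $1$ the position depends only on the class of $d$ modulo $\alpha$. The digit $0$ has lift $0$ and signal $0$. Writing $[\,\cdot\,]$ for the indicator of a condition, we shall have
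\begin{equation}\label{eq:noise}
\sum_{j\ge1}\max_{d\in\DD}\big|F(U_d)_j+r_d[j=1]\big|\le\delta.
\end{equation}
In a cycle we write $U_t,\theta_t,r_t,s_t$ for the data of $d_t$.

\begin{lemma}\label{lem:offset}
Assume \eqref{eq:noise}. The states $x_t$ of a cycle have lifts $W_t$, periodic in $t$, such that $W_{t+1}$ is the left shift of $W_t-U_t$ and
\begin{equation}\label{eq:state}
\big|F(W_t)_j-r_{t-1}[j=0]\big|\le\delta\qquad(j\ge0).
\end{equation}
Put $w_t=W_{t,0}$ and $k_t=\theta_t-w_t$, and define the \emph{offsets} $c_t(\rho)=\kappa\,s(W_t)(\rho-t)$ for $\rho\in\Z/\mu\Z$. Then $k_t$ is integral and
\begin{gather}
|w_t-r_{t-1}-c_t(t)|\le\delta,\label{eq:read}\\
c_{t+1}(\rho)=c_t(\rho)+\kappa\big(k_t[\rho\equiv t]-s_t(\rho-t)\big).\label{eq:update}
\end{gather}
If $|c_t|\le1/8$ and $|r_{t-1}|\le1/8$, then $W_t=W(x_t)$.
\end{lemma}

\begin{proof}
We have $x_t=-\sum_{i\ge1}\alpha^{-i}d_{t-i}$, so we may take $W_{t,j}=-\sum_{i\ge1}U_{t-i,i+j}$. Then \eqref{eq:state} follows from \eqref{eq:noise}, and \eqref{eq:read} is its case $j=0$. The shift relation gives \eqref{eq:update}. Under the last assumption, \eqref{eq:filter} shows that $|\kappa T_j|\le1/8+\delta$ for all $j$. Hence all entries of $W_t$ have modulus less than $1/2$.
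\end{proof}

Thus the position of a digit shows the preceding signal, displaced by a slowly varying offset.

\subsection*{Standard digits}
Fix lists of $O(1)$ signals and $O(1)$ charges in $\widetilde\Theta$, all bounded by $1$. They will be specified in Sections~\ref{sec:large} and~\ref{sec:bounded}. Let $e\in\Lambda\cap B(a_0,f_1+1)$, let $\theta$ be a representative of $\chi(e)$ with $|\theta|\le1$, and take $r$ and $s$ from the lists. Let $V$ be the model sequence with $V_0=\theta$, $F(V)_1=-r$, and $s(V)=s$. Apply Proposition~\ref{prop:realize} with $L'=L$ to the left shift of $V-W(e)$. This gives $z$ such that $e+\alpha z$ has a lift with position $\theta$ and charge $s$ which differs from $V$ by a member of a small family.

We need only $O(1)$ elements $z$. To see this, divide the data $(e,\theta,r,s)$ into $O(1)$ cells. Within a cell we require that $r$, $s$, and $\theta-W(e)_0$ are constant, that the first $J_2$ entries of $W(e)$ vary by at most $\varepsilon$, and that either all or none of the $e$ lie in $(\alpha^M-1)\Lambda$. Use the element $z$ of one member for the whole cell, adding the difference of the sequences $W(e)$ to the lift. By \eqref{eq:tail} these differences form a small family.

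We obtain the \emph{standard digits}
\[
d=e+\sum_{j=1}^{L+1}\alpha^jd^{(j)}
\]
with \emph{principal part} $d^{(0)}=e$, position $\theta$, and signal $r$. Their contribution to \eqref{eq:noise} is at most $\delta/2$, and the charge of $d$ is within $C'\varepsilon$ of $s$. It equals $s$ if $e\in(\alpha^M-1)\Lambda$ or if we are in Case II, because the difference is then integral or lies in $\tau\Z\times\Z$, respectively. (In Case II we take $\varepsilon$ small in terms of the constant $\tau$ as well.) Let $Z$ be the set of all sums of at most $L+1$ coefficients $d^{(j)}$, $j\ge1$, of standard digits. Then
\[
|Z|=O(1),\qquad Z\subset\Lambda\cap O(B(a_3,f_0)).
\]
For each class modulo $\alpha$ we fix a \emph{default} principal part in $(\alpha^M-1)\Lambda\cap B(a_3,f_0)$.

\subsection*{Runs}
We shall define \emph{steps}, numbered $\ell,\ell-1,\ldots,2$. A step \emph{accepts} certain classes modulo $\alpha$ and assigns to each of them a principal part in that class. The first $M+J_2+2J_0$ steps are called \emph{cold}, and the last $J_1$ are called \emph{hot}. A \emph{run} in a cycle is a string of consecutive standard digits whose principal parts are those assigned by the steps $\ell,\ell-1,\ldots$ in this order. It is \emph{complete} if it includes step $2$.

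The digit $0$, the default digits, and the digits supplied by cold steps are called \emph{cold}. All other digits are \emph{hot}. A time $t$ is \emph{calm} if $d_{t-1},\ldots,d_{t-3L}$ are cold. We say that a digit has \emph{level} $a$ if it is given in the form
\begin{equation}\label{eq:level}
d=\sum_{j=0}^{2L+1}\alpha^jd^{(j)},\qquad d^{(j)}\in\Lambda\cap O(B(a,f_1)).
\end{equation}

\begin{lemma}\label{lem:run}
One can choose the steps and a set $\XX'$ of $O(1)$ elements of the form
\begin{equation}\label{eq:X}
x=\sum_{j=0}^L\alpha^jx^{(j)},\qquad x^{(0)}\in\Lambda\cap B(a_0,f_1),\quad x^{(j)}\in-Z\quad(j\ge1),
\end{equation}
with the following properties. Cold steps assign elements of $(\alpha^M-1)\Lambda\cap B(a_3,f_1)$, and hot steps assign elements of $O(B(a_2,f_1))$. Moreover, consider a cycle whose digits have level $a_1$, and a run in it which begins at a calm time.
\begin{itemize}
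\item[(a)] If the run is incomplete but includes all cold steps, then the next step accepts the class of the next state.
\item[(b)] If all digits of the cycle are cold, this holds for every incomplete run.
\item[(c)] If the run is complete, the next state $x$ lies in $\XX'$. If in addition all digits of the cycle have level $a_2$, then $x$ has a representation \eqref{eq:X} with $x^{(0)}\in B(a_1,f_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e_t=d_t^{(0)}$, $\zeta_t=\sum_{j\ge1}d^{(j)}_{t-j}$, and $y_t=-\sum_{k\ge1}\alpha^{-k}(e_{t-k}+\zeta_{t-k})$. Then
\begin{equation}\label{eq:y}
x_t=y_t-\sum_{j\ge0}\alpha^j\sum_{i\ge1}d_{t-i}^{(i+j)},\qquad y_{t+1}=\frac{y_t-\zeta_t-e_t}{\alpha}.
\end{equation}
In particular $y_t\in\Lambda$ and $x_t\equiv y_t-\zeta_t\pmod\alpha$. By \eqref{eq:liouville},
\begin{equation}\label{eq:ybound}
y_t\in B(a_{i-1},f_1)\quad\text{if all digits of the cycle have level }a_i\qquad(i=1,2,3).
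\end{equation}
During the run and at its end, the inner sums in \eqref{eq:y}, among them $\zeta_t$, lie in $Z$.

We use the following construction twice. Let $i\in\{0,1\}$ and $B=B(a_2,f_i)$, and let $Y_0\subset\Lambda$ be covered by $O(1)$ translates of $B$. Suppose that $Y_k$, and hence $Y_k-Z$, is covered by $O(1)$ translates of $\alpha^{-k}B$. Move the part of $Y_k-Z$ in each translate by a vector of $\alpha\Lambda$ so that it meets $B$. From the moved points choose a set $R_k\subset O(B)$ of representatives of the classes modulo $\alpha$ met by $Y_k-Z$. Then
\[
Y_{k+1}=\Lambda\cap\alpha^{-1}(Y_k-Z-R_k)
\]
is covered by $O(1)$ translates of $\alpha^{-k-1}B$. For $k\ge J_i$ a translate of $\alpha^{-k}B$ contains at most one lattice point, by \eqref{eq:liouville}. Thus $|Y_k|$ and $|R_k|$ are $O(1)$ for $J_i\le k\le2J_i$.

\emph{The first $M+J_2$ steps} accept all classes and assign the default principal parts. Let $t$ be the time after these steps. The series for $y_t$ and \eqref{eq:ybound} give $y_t\in B(a_0,f_0)$. If all digits are cold, they even give $y_t\in B(a_2,f_0)$.

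\emph{The next $2J_0$ steps} use the construction with $i=0$ and $Y_0=\Lambda\cap B(a_2,f_0)$. The $k$-th of them, $0\le k<2J_0$, accepts the classes of the elements $\bar e\in R_k$. It assigns an element $e\in(\alpha^M-1)\Lambda\cap B(a_3,f_1)$ with $e\equiv\bar e\pmod{\alpha^{2J_0}}$. As long as the run continues, put $\bar y_0=y_t$ and $\bar y_{k+1}=(\bar y_k-\zeta_{t+k}-\bar e_k)/\alpha$. Then $\bar y_k\equiv y_{t+k}\pmod{\alpha^{2J_0-k}}$. If $y_t\in Y_0$, then $\bar y_k\in Y_k$, and so all these steps accept.

Conversely, suppose only that $y_t\in B(a_0,f_0)$ and that the run includes all these steps. Then $\bar y_{J_0}\in O(B(a_0,f_0))$ and
\[
\bar y_{J_0}\equiv\sum_{J_0\le k<2J_0}\alpha^{k-J_0}(\zeta_{t+k}+\bar e_k)\pmod{\alpha^{J_0}}.
\]
There are $O(1)$ possibilities for the right-hand side, and by \eqref{eq:liouville} each determines $\bar y_{J_0}$. Hence there are $O(1)$ possibilities for $\bar y_{2J_0}$. Since $y_{t+2J_0}-\bar y_{2J_0}\in O(B(a_2,f_1))$, the possible values of $y_{t+2J_0}$ are covered by $O(1)$ translates of $B(a_2,f_1)$. These translates depend only on $Z$ and on the steps defined so far.

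\emph{The $J_1$ hot steps} use the construction with $i=1$ and with this set of values as $Y_0$. The $k$-th of them accepts the classes in $R_k$ and assigns the elements of $R_k$ themselves. Then $y_{t+2J_0+k}\in Y_k$, and $|Y_{J_1}|=O(1)$. All assertions now follow from \eqref{eq:y} and \eqref{eq:ybound}.
\end{proof}

Call $x\in\XX'$ \emph{near} if it has a representation \eqref{eq:X} with $x^{(0)}\in B(a_1,f_1)$. We fix one representation of each $x\in\XX'$, of this kind if possible.

\subsection*{The table}
Let $\XX\subset\XX'$. Suppose that each $x\in\XX$ comes with a signal $r_{-1}$ such that
\begin{equation}\label{eq:start}
\big|F(W(x))_j-r_{-1}[j=0]\big|\le\delta\qquad(j\ge0),
\end{equation}
and put $c_0=\kappa s(W(x))$. A \emph{plan} is a rule of the following kind. At stage $i=0,1,\ldots$ it is presented with some $w_i$ satisfying
\begin{equation}\label{eq:planread}
|w_i-r_{i-1}-c_i(i)|\le2\delta.
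\end{equation}
It chooses an integral $k_i$, a signal $r_i$, and a charge $s_i\in\widetilde\Theta$. Then $c_{i+1}$ is defined by \eqref{eq:update}. For $i<2L$ the choice may depend only on $i$ and $w_i$, while later it may also depend on $x$ and on the earlier stages. We require that $|c_i|,|r_i|\le1$ throughout, and that the rule stops after $N$ stages, where $2L<N=O(1)$, with $r_{N-1}=0$ and $c_N=0$.

\begin{lemma}\label{lem:table}
Given a plan, there are $O(1)$ labelled \emph{table digits}, pairwise incongruent modulo $\alpha$ and contributing at most $\delta/2$ to \eqref{eq:noise}, with the following properties.
\begin{itemize}
\item[(a)] Backward division by table digits leads from each $x\in\XX$ along a path $x=x_0,x_1,\ldots,x_N$. Its $i$-th digit has position $w_i+k_i$, signal $r_i$, and charge $s_i$, as given by the plan.
\item[(b)] If $x$ is near, then $x_N=0$.
\item[(c)] The last digits of the paths in {\rm(b)} have level $a_1$. All other table digits have level $a_2$.
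\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta(x)$ be obtained from $x^{(0)}$ by replacing the fast coordinates by $0$. We construct all paths simultaneously, so that $x_i=\sum_{j\le2L}\alpha^jx_i^{(j)}$ with lattice coefficients
\begin{equation}\label{eq:pathsize}
x_i^{(0)}\in\alpha^{-i}\eta(x)+O(B(a_3,f_1)),\qquad x_i^{(j)}\in O(B(a_3,f_0))\quad(j\ge1).
\end{equation}
Moreover, $x_i$ will have a lift
\begin{equation}\label{eq:pathlift}
W_i=(W(x)_{i+j})_{j\ge0}+V_i+E_i
\end{equation}
with offsets $c_i$. Here $V_0=E_0=0$. For $i\ge1$, $V_i$ is the model sequence with $F(V_i)=(r_{i-1},0,0,\ldots)$ and with the charge required by $c_i$. The $E_i$ have charge $0$ and belong to a single small family. We present the plan with $w_i=W_{i,0}$, which satisfies \eqref{eq:planread} by \eqref{eq:start}.

At stage $i$ we group the elements of $\XX$ by their classes modulo $\alpha^{i+1}$. Inductively, two members $x,x'$ of a group have the same $V_i$ and $E_i$ and satisfy $x'_i-x_i=(x'-x)/\alpha^i$. The entries $0,\ldots,i$ of $W(x)$ and $W(x')$ agree, so they also have the same $w_i$. For $i\ge2L-1$ all groups are singletons, by \eqref{eq:liouville} and \eqref{eq:X}. Hence the plan makes the same choice for all members of a group.

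Take one member $x$ of a group, and choose $e\in\Lambda$ in $\alpha^{-i-1}\eta(x)+B(a_3,f_0)$. By \eqref{eq:tail} the tail of $W(x)$ beyond $2L$ is $o(1)$. Thus Proposition~\ref{prop:realize} with $L'=2L$ applies to
\[
(W(x)_{i+1+j})_{j\ge0}+V_{i+1}-W(e)
\]
and gives an element $z$. Put $x_{i+1}=e+z+z'$, with $z'$ from Lemma~\ref{lem:fresh}. For the other members put $x'_{i+1}=x_{i+1}+(x'-x)/\alpha^{i+1}$. Only $O(1)$ states have been constructed before, so we can choose $z'$ such that the new states avoid their classes modulo $\alpha$. Two new states of the group are congruent exactly if they remain in one group. Now \eqref{eq:pathsize} and \eqref{eq:pathlift} hold for $i+1$.

At the last stage of a near $x$ we put instead $x_N=0$ and $W_N=0$. This agrees with \eqref{eq:pathlift} up to $o(1)$, since $N>2L$, $r_{N-1}=0$, and $c_N=0$.

The table digit of the group is $d=x_i-\alpha x_{i+1}$. Its lift is given by $U_0=w_i+k_i$ and $U_j=W_{i,j}-W_{i+1,j-1}$ for $j\ge1$. Its charge is $s_i$, and for $j\ge1$
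\[
F(U)_j+r_i[j=1]=F(E_i)_j-F(E_{i+1})_{j-1}.
\]
This gives the bound in \eqref{eq:noise}. Finally take $d^{(0)}=x_i^{(0)}-\alpha x_{i+1}^{(0)}$ for the chosen member $x$. The terms with $\eta(x)$ cancel and $f_0+1\le f_1$, so $d$ has level $a_2$. For the last digit of a near $x$, \eqref{eq:pathsize} gives level $a_1$.
\end{proof}

We can now state the criterion.

\begin{proposition}\label{prop:criterion}
Let $\DD$ be a complete residue system consisting of $0$, default digits, standard digits supplied by the steps, and all table digits. Suppose that every cycle has the following properties.
\begin{itemize}
\item[(i)] It has a calm time.
\item[(ii)] After each calm time, and before any table digit, there is a complete run which begins at a calm time and leads to a state in $\XX$.
\item[(iii)] The $3L$ digits which follow the path of this state are cold.
\end{itemize}
Then $(\alpha,\DD)$ has the finiteness property.
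\end{proposition}

\begin{proof}
Suppose that there is a cycle. From a calm time on, it is a succession of cold digits, complete runs, and paths from Lemma~\ref{lem:table}. As it never reaches $0$, none of these paths starts at a near element. By periodicity all its digits therefore have level $a_2$. Then Lemma~\ref{lem:run}(c) shows that the paths do start at near elements, a contradiction.
\end{proof}

\section{The finiteness property for large values of $p(1)$}\label{sec:large}

In this section we treat Case I. Recall that $\mu=M$ and $\tau=o(1)$. All positions are taken in $[-b,1-b)$. For $1\le j\le\ell$ put $r^{(j)}=(10j+1)b$. The \emph{window} $j$ is the interval $|\theta-10jb|\le b/4$ if $j$ is a cold step, and the interval $|\theta-10jb|\le4b$ otherwise.

A nonzero class without a table digit receives the following standard digit.
\begin{itemize}
\item Suppose that its position lies in a window $j\ge2$ and that step $j$ accepts it. Then we use the principal part assigned by that step and the signal $r^{(j-1)}$. If the step is cold, the charge is $\tau\one$. If it is hot, we prescribe a multiple of $\tau\one$ close to $\one/(8M\ell)$, so that the actual charge has entries in $(0,1/(4M\ell))$.
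\item Otherwise we use the default principal part and the charge $\tau\one$. If the position is at least $1/2$, the signal is $r^{(\ell)}$ and we speak of a \emph{start digit}. If not, the signal is $0$.
\end{itemize}
Let $\XX$ consist of the $x\in\XX'$ which satisfy \eqref{eq:start} with $r_{-1}=r^{(1)}$ and have $c_0\in[-5b/4,-b/2]^M$.

\begin{lemma}\label{lem:planI}
There is a plan for which each table digit has one of the following types.
\begin{itemize}
\item[(T1)] The position lies in window $1$, the signal is $-3b$, and the charge is $\tau\one$.
\item[(T2)] The position lies in $[1/2,1-2b)$, the signal is $-3b$, $0$, or $r^{(1)}$, and the charge has positive entries with sum at most $1-\kappa^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $k_i\in\{0,1\}$ with $k_0=0$, $k_{N-1}=1$, and no two consecutive zeros. We put $r_i=-3b$ if $k_{i+1}=1$, and $r_i=r^{(1)}$ if $k_{i+1}=0$. We put $s_i=\tau\one$ if $k_i=0$. By \eqref{eq:planread} the positions are as stated provided that all offsets stay in $[-3b/2,b/4]$.

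For $1\le i<2L$ take $k_i=1$, and let $s_i$ be a multiple of $\tau\one$ with sum $1-2\kappa^2+o(1)$. Then $Q=c_{2L}/\kappa\in\widetilde\Theta$ differs from $c_0/\kappa$ by at most $2$ in each entry. Let $\Sigma<0$ be the sum of the entries of $Q$. The tangent space $\mathfrak h$ of $H$ contains $\one$. Since $H$ is connected, we can write
\[
Q=\mathbf m+\mathbf v+\lambda\one+o(1).
\]
Here $\mathbf m\in\Z^M$ has entries in $[0,1/\kappa]$, and $\mathbf v\in\mathfrak h$ has sum $0$ and is bounded in terms of $H$.

The remaining stages form $N_0=\lceil\kappa^{-2}\rceil$ blocks of length $3M^2$. In block $\beta$ we put $k_i=0$ at one stage $i\equiv\rho\pmod M$ for each $\rho$ with
\[
\lfloor\beta m_\rho/N_0\rfloor>\lfloor(\beta-1)m_\rho/N_0\rfloor.
\]
These stages can be chosen nonadjacent and away from the ends of the block. At the other $n_\beta$ stages of the block we put $k_i=1$ and
\[
s_i(\rho-i)=\frac{1-\lambda_\beta}{M}+\frac{v_\rho}{N_0n_\beta},\qquad\lambda_\beta=\frac{-\Sigma}{N_0n_\beta}.
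\]
For small $\kappa$ these entries are positive and $\lambda_\beta\ge2\kappa^2$.

Each block raises the sum of the entries of $c_i/\kappa$ by $-\Sigma/N_0+o(1)$. After $\beta$ blocks, $c_i/\kappa-(1-\beta/N_0)Q$ therefore has sum $o(1)$. Modulo $\R\one$ and up to $o(1)$, it is the vector of fractional parts of $\beta\mathbf m/N_0$. Hence the offsets stay in the required interval, and $c_N=o(1)$.

All vectors $c_i/\kappa$ are within $o(1)$ of $\Z^M+\mathfrak h$, and thus of $\widetilde\Theta$. So we can change the charges at the stages $i\ge2L$ with $k_i=1$ by $o(1)$ in such a way that all of them lie in $\widetilde\Theta$ and $c_N=0$.
\end{proof}

This completes the definition of $\DD$.

\begin{proposition}\label{prop:I}
In Case I, $(\alpha,\DD)$ has the finiteness property.
\end{proposition}

\begin{proof}
We verify the conditions of Proposition~\ref{prop:criterion} for a given cycle.

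\emph{An upper bound for the offsets.} The charge of a nonzero digit has entries in $(0,1)$. By \eqref{eq:update}, no offset $c_t(\rho)$ is constant in $t$, and it increases only if $t\equiv\rho$ and $k_t\ge1$. At such a time $w_t<-b$, so $c_t(\rho)<-b-r_{t-1}+\delta$. Moreover $c_{t+1}(\rho)\le(1-\kappa)c_t(\rho)+2\kappa$. Considering the maximum over the cycle, we obtain
\begin{equation}\label{eq:upper}
c_t(\rho)\le2b+2\delta,\qquad\text{and }c_t(\rho)\le-b+2\delta\text{ if all digits are cold.}
\end{equation}
Thus $w_t<1/2$ and $k_t\ge0$ for all $t$. Call $t$ \emph{special} if $k_t\ge1$. Start digits and digits of type (T2) occur only at special times. If $t$ is not special and $\theta_t$ lies in window $j$, then \eqref{eq:read} and \eqref{eq:upper} give $r_{t-1}=r^{(j')}$ with $j'\ge j$.

\emph{Special times are rare.} Summing \eqref{eq:update} shows that, over a period, $\sum k_t$ equals the sum of all entries of all charges. In particular, special times exist.

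Consider a digit supplied by a hot step at a time which is not special. Going backwards through increasing windows, we reach within $\ell$ places a special time whose digit is not a table digit. The charge of this digit and those of the hot-step digits attached to it in this way have total at most $1/2$. At a special time with a table digit, the charge has total at most $1-\kappa^2$. All remaining digits have total charge at most $M\tau$. Hence the proportion of special times is at most $M\tau/\kappa^2=o(1)$.

So there are $3L+\ell+2$ consecutive times none of which is special. In such a stretch the positive signals decrease strictly. After at most $\ell+2$ places only cold digits with signal $0$ occur. This proves (i).

Consider now any calm time $t_0$. We claim that
\begin{equation}\label{eq:lower}
c_t(\rho)\ge-b-5M\delta=-b-b/20
\end{equation}
from $t_0$ up to the next hot digit. Put $\Psi_t=\sum_\rho\max(0,-b+2\delta-c_t(\rho))$. As long as the digits are cold, their signals are nonnegative and their charges are $0$ or $\tau\one$. Each time then raises $\Psi$ by at most $o(1)$. A special time has $c_t(t)<-b+\delta$ and lowers $\Psi$ by at least $\kappa-o(1)$. If $\ell+M+2$ consecutive times are not special, then the last $M$ of them have $r_{t-1}=0$ and $w_t\ge-b$, so that $\Psi\le4M\delta$ afterwards. Thus each block of $\ell+M+2$ cold digits either lowers $\Psi$ by $\kappa/2$ or ends with $\Psi\le4M\delta$.

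It remains to bound $\Psi$ at the beginning of the $3L$ cold digits before $t_0$. If $c_t(t)<-M-2$, then $k_t>M$, and so $c_{t+M}(t)>c_t(t)$. By periodicity all offsets of the cycle are at least $-M-3$. Hence $\Psi$ is bounded in terms of $M$. Since $\kappa L\ge\kappa^{-1/2}$, we conclude that $\Psi\le5M\delta$ from $t_0$ up to the next hot digit. This proves \eqref{eq:lower}.

\emph{The first hot digit after a calm time.} We use \eqref{eq:read}, \eqref{eq:upper}, and \eqref{eq:lower}. If $r_{t-1}=0$, then $\theta_t$ lies in $[-b,3b)$ or in $[1-2b,1-b)$. So $d_t$ is $0$ or a default digit, possibly a start digit. If $r_{t-1}=r^{(j)}$, then $k_t=0$ and
\[
-b/10\le\theta_t-10jb\le3b+b/10.
\]
Thus $\theta_t$ lies in no window other than $j$, and it does lie in window $j$ unless $j$ is a cold step.

If all digits of the cycle were cold, the digit at a special time would be a start digit. By the second part of \eqref{eq:upper}, the following positions would lie in the cold windows too. By Lemma~\ref{lem:run}(b) the run would go on to a hot digit. Hence hot digits occur.

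The first hot digit after $t_0$ therefore belongs to a run which follows a start digit and includes all cold steps. This run may have begun less than $\ell$ places before $t_0$. To avoid this, we apply Proposition~\ref{prop:criterion} only with calm times at which the preceding signal is $0$. Its proof is unaffected, since the calm times supplied by (i) above and by (iii) below are of this kind.

There are at least $M$ cold steps, and no offset increases during a run. So the cold windows give $c_t(\rho)\le-3b/4+\delta$ for all $\rho$. The hot steps lower the offsets by at most $\kappa$ in total. Hence the positions stay in the successive windows, and by Lemma~\ref{lem:run}(a) the run is completed. By Lemmas~\ref{lem:offset} and~\ref{lem:run}(c) it leads to a state $x\in\XX$ with $W_t=W(x)$. This proves (ii).

Along the path of $x$, the lifts of Lemma~\ref{lem:offset} are those in \eqref{eq:pathlift}, because they obey the same recursion. At the end of the path the signal and the offsets are therefore $0$. Since $\tau=o(1)$, the next $3L$ positions have modulus at most $2\delta$, and the corresponding digits are cold with signal $0$. This proves (iii).
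\end{proof}

\section{The finiteness property for bounded values of $p(1)$}\label{sec:bounded}

We turn to Case II, where $\mu=1$ and $\widetilde\Theta=\tau\Z\times\Z$ with a constant $\tau\in(0,1/2]$. Charges of size $o(1)$ are no longer available to produce long pauses between runs. We let the first coordinate oscillate instead, and move the second one only at the turning points of the first.

The two coordinates are marked by one and two primes. Positions are taken in $[-1/2,1/2)^2$. Put
\[
\sig(\theta)=\begin{cases}-5b&\text{if }\theta<-4b\text{ or }-2b\le\theta<-b,\\0&\text{otherwise.}\end{cases}
\]
A digit is a \emph{lower tick} if $-2b\le\theta'<-b$, and an \emph{upper tick} if $-4b\le\theta'<-2b$. Every nonzero digit, including the table digits, will satisfy
\begin{equation}\label{eq:rules}
r'=\sig(\theta'),\quad s'=\tau-[\theta'<-b],\quad
s''=\begin{cases}-[\theta''<-b]&\text{at a lower tick,}\\ [\theta''\ge-b]&\text{at an upper tick,}\\0&\text{otherwise.}\end{cases}
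\end{equation}
For $1\le j\le\ell$ put $r^{(j)}=-10(j+1)b$, and let window $j$ be given by $|\theta''-r^{(j)}|\le2b$. A nonzero class without a table digit receives the following standard digit.
\begin{itemize}
\item If its position lies in a window $j\ge2$ and step $j$ accepts it, we use the assigned principal part and $r''=r^{(j-1)}$.
\item Otherwise we use the default principal part. If $-2b\le\theta''<-b$, then $r''=r^{(\ell)}$ and we speak of a start digit. If not, $r''=\sig(\theta'')$.
\end{itemize}

We first describe the motion of the first coordinate under \eqref{eq:update}, \eqref{eq:planread}, and \eqref{eq:rules}. Suppose that at some time either the preceding signal $r'$ is $0$ and $-5b/4\le c'\le5b$, or this signal is $-5b$ and $|c'|\le5b/4$. While the signal is $0$, the offset $c'$ decreases by $\kappa\tau$ at each nonzero digit. This goes on until a lower tick occurs, at which $c'<-b+2\delta$. Then the signal is $-5b$, and $c'$ increases by $\kappa(1-\tau)$ at each digit. This goes on until an upper tick occurs, at which $c'\ge b-2\delta$, and the signal returns to $0$. We call this the \emph{regular motion}. In it the two kinds of ticks alternate and are at least $b/\kappa$ places apart. After the first full oscillation $|c'|\le b+3\delta$.

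Let $\XX$ consist of the $x\in\XX'$ which satisfy \eqref{eq:start} with $r_{-1}=(0,r^{(1)})$ or $r_{-1}=(-5b,r^{(1)})$, and for which $|c'_0|\le5b/4$ and $|c''_0+b|\le b/4$.

The plan takes $k_i=0$, follows \eqref{eq:rules}, and uses $r''_i=r^{(1)}$ until its last stage. The first coordinate is then in regular motion. The negative integer $c''_i/\kappa$ rises by $1$ at each lower tick, and so it reaches $0$. This takes $O(1)$ stages, but more than $b^2/(2\kappa^2)>2L$. After the next upper tick, $c'_i/\kappa$ is a positive multiple of $\tau$. It decreases in steps of $\tau$ and reaches $0$ before another tick occurs. The stage at which this happens is the last one, and there we take $r''=0$. Thus all table digits lie in window $1$. They have $r''=r^{(1)}$, or else $r''=0$ and $\theta''\ge r^{(1)}-2\delta$. This completes the definition of $\DD$.

\begin{proposition}\label{prop:II}
In Case II, $(\alpha,\DD)$ has the finiteness property.
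\end{proposition}

\begin{proof}
Consider a cycle. In either coordinate, \eqref{eq:rules} shows that $k_t-s_t\le0$ if $w_t\ge-b$, and that $k_t-s_t\ge0$ if $w_t<-b$. In the first coordinate these inequalities are strict for nonzero digits. All signals are nonpositive. Applying \eqref{eq:read} just before the maximum and the minimum of $c'$ are attained, we get $-b-2\delta\le c'\le5b$. Hence $k'_t=0$ for all $t$. As $c'$ decreases at some time, some digit has $\theta'\ge-b$. From then on the first coordinate is in regular motion, and by periodicity it always is. In particular, both kinds of ticks occur.

In the second coordinate the first inequality is strict at upper ticks, and the second is strict at lower ticks. If $c''$ is not constant, we consider its extreme values as before. If it is constant, then $w''_t\ge-b$ at lower ticks and $w''_t<-b$ at upper ticks. In both cases $-b-2\delta\le c''\le1/8$, and so $k''_t=0$ for all $t$. Some digit has $\theta''\ge-b$, since otherwise $c''$ would increase at lower ticks and never decrease.

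After such a digit, the digits are cold with $r''=0$, and $c''$ decreases by $\kappa$ at each upper tick, until $\theta''<-b$. We call this a \emph{descent}. It ends with a start digit, at which $|c''+b|\le2\delta$. The following positions lie in the windows $\ell,\ell-1,\ldots$ as long as the steps accept. They may be followed by table digits, during which $c''\le2b+2\delta$.

There are two ways in which this can end. If a table digit with $r''=0$ occurs, a new descent begins with $c''\ge-3\delta$. Otherwise a default digit with $r''=-5b$ occurs. Then $\theta''<-2b$, and such digits continue until $\theta''\ge-4b$. At that point a new descent begins with $c''\ge b-\delta$. One of the two must happen, because $c''$ increases at every lower tick outside the descents.

By periodicity this describes the whole cycle. Every descent contains more than $b/(2\kappa)+1$ upper ticks, and so it is longer than $3L$. Hence every run that follows a start digit begins at a calm time, and hot digits occur only in the way just described. If all digits were cold, Lemma~\ref{lem:run}(b) would carry such a run on to a hot digit. So hot digits occur. By Lemma~\ref{lem:run}(a), a run which reaches a hot step is completed. By Lemmas~\ref{lem:offset} and~\ref{lem:run}(c) it leads to a state in $\XX$. The path of this state is followed by a descent. Thus Proposition~\ref{prop:criterion} applies, with the calm times in the descents.
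\end{proof}

Propositions~\ref{prop:I} and~\ref{prop:II} contradict the choice of the sequence $(\Lambda,\alpha)$. This proves Theorem~\ref{thm:main}.

\section{Expanding integers which are not admissible}

The next result shows that the condition on the resultants in Theorem~\ref{thm:main}(ii) cannot be replaced by the condition that $|p(0)|$ is large.

\begin{proposition}\label{prop:quartic}
Let $a$ be a sufficiently large integer and let $\alpha$ be a root of
\[
p(X)=(X^3-1)(X-a)+X+1.
\]
Then $p$ is irreducible, $\alpha$ is expanding, $p(0)=a+1$, and $p(1)=2$. However, $\alpha$ is not admissible in any order containing it.
\end{proposition}

\begin{proof}
One root of $p$ is close to $a$. The other roots are $\zeta\big(1+\frac{1+\zeta}{3a}+O(a^{-2})\big)$ with $\zeta^3=1$. They have modulus greater than $1$, because $1+\zeta$ has positive real part. A monic factor having only roots of the second kind would have a constant term of modulus strictly between $1$ and $2$. So $p$ is irreducible.

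If $d$ is any nonzero digit, then $x=(\alpha-a)d\ne0$ satisfies $x=d+\alpha d+\alpha^3x$. Thus $x$ lies on a cycle with digits $d,d,0$.
\end{proof}

\section{Number systems in number fields}

We can now prove the characterization announced in the introduction.

\begin{theorem}\label{thm:orders}
Let $\OO$ be an order in a number field. For all but finitely many $\alpha\in\OO$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a complete residue system $\DD$ modulo $\alpha$ with $0\in\DD$ such that $(\alpha,\DD)$ has the finiteness property in $\OO$.
\item[(ii)] All conjugates of $\alpha$ have modulus greater than $1$, and $\alpha-1$ is not a unit.
\end{itemize}
The implication from {\rm(i)} to {\rm(ii)} holds without exception.
\end{theorem}

\begin{proof}
The finiteness property implies that $\alpha$ is expanding by Vince~\cite[Proposition~4]{Vince}; see also \cite[Proposition~2.1]{EGPT}. If $\alpha-1$ is a unit and $d$ is a nonzero digit, then $d/(1-\alpha)$ is a nonzero fixed point of the backward division mapping. Hence (i) implies (ii).

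Let $\mathbb L$ be the field of fractions of $\OO$ and put $C=C([\mathbb L:\Q])$. Suppose that $\alpha$ satisfies (ii) but not (i). Its characteristic polynomial on $\OO$ is a power of its minimal polynomial $p$, and $|p(1)|\ge2$. By Corollary~\ref{cor:reducible} we have $|p(1)|<C$, and $|\Res(p,\Phi_l)|<C$ for some $l$ with $2\le l\le C$.

Let $\zeta$ be a primitive $l$-th root of unity. The nonzero integers $\alpha-1$ and $\alpha-\zeta$ of $\mathbb L(\zeta)$ have bounded norm. Hence $\alpha-1=\beta_1\eta_1$ and $\alpha-\zeta=\beta_2\eta_2$, where $\beta_1,\beta_2$ belong to a finite set and $\eta_1,\eta_2$ are units. They satisfy
\[
\beta_1\eta_1-\beta_2\eta_2=\zeta-1\ne0.
\]
By Siegel's theorem (see~\cite{EG}), such an equation has only finitely many solutions in units of a given number field. This leaves finitely many $\alpha$.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:quartic}, the exceptional set in Theorem~\ref{thm:orders} is not always empty. Thus the theorem of Steidl and K\'atai does not extend to all orders without exceptions. Our proof passes to subsequences and gives no explicit value of $C(n)$. So it does not provide a list of the exceptions in a given order.
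\end{rem}

\end{document}
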